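\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Anc}{\operatorname{Anc}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{Optimal root finding in the uniform attachment model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many vertices of an unlabelled uniform attachment graph, or random recursive dag, must be listed in order to include the first vertex with probability $1-\eps$. If each vertex makes $m\ge2$ choices and the graph is large, the answer is $(\log(1/\eps))^{3+1/(m-1)+o(1)}$. This answers questions of Briend, Calvillo and Lugosi, whose upper bound is superpolynomial in $1/\eps$.
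\end{abstract}

\maketitle

\section{Introduction}
The uniform attachment graph $G_n$, or uniform random recursive $m$-dag, is defined as follows. Fix $m\ge2$. Each vertex $v\ge2$ makes $m$ \emph{choices} $\xi_{v,1},\dots,\xi_{v,m}$, uniform on $[v-1]:=\{1,\dots,v-1\}$, and all choices are independent. Then $G_n$ is the simple graph on $[n]$ in which every vertex is joined to the vertices that it chose. Thus $G_n$ is the union of $m$ independent random recursive trees, with parallel edges merged. Vertex $1$ is the \emph{root}. In the root finding problem we see $G_n$ without labels or directions, and we must name a small set that contains the root with probability at least $1-\eps$.

For the random recursive tree ($m=1$), Bubeck, Devroye and Lugosi \cite{BDL} showed that the size of this set need not depend on $n$, and that it must be at least $\exp(c\sqrt{\log(1/\eps)})$. A matching upper bound, up to the value of $c$, is in \cite{AFKLT}. For other networks with cycles, see \cite{BH,CX}. The case $m\ge2$ of our model was treated by Briend, Calvillo and Lugosi \cite{BCL}. By searching for short double cycles, they obtained a set of size
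\begin{equation}\label{bcl}
\exp\bigl(O(\log(1/\eps)\log\log(1/\eps))\bigr).
\end{equation}
They expected this to be suboptimal, and they also asked for lower bounds. We know of no later improvement of \eqref{bcl}.

In this article we answer both questions. The optimal size is a power of $\log(1/\eps)$, and we find the exponent for every $m\ge2$. In particular, the root is much easier to find when $m\ge2$ than in a tree.

Our starting point is the method of Bj\"orklund, Holmgren, Janson and Lo \cite{BHJL} for counting subgraphs. They write the probability of a potential copy as a product over its vertices, with the out-degrees (\emph{marks}) as exponents, and bound sums of such products by shifting marks towards older vertices. This shows that a fixed leaf-free graph with several cycles has a bounded expected number of copies. We extend the argument to subgraphs of arbitrary size (Lemma~\ref{Ldense}), and this lets us compare two possible histories of the same graph. For the lower bound we borrow the device behind their size-bias coupling: some edges are forced, while all other choices are kept. Stein's method itself is not needed.

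The main difficulty comes from the merged edges. If every vertex had $m$ distinct parents, one could try to undo the growth by removing vertices of degree $m$, as in the peeling procedure of \cite{SMGS}. However, about $\binom m2\log n$ edges are lost by merging. Each lost edge may allow a directed path to be reversed, and many such reversals together can move the root. We have to find out which reversals are compatible with an error probability of $\eps$.

\section{Notation}
Edges of a graph on $[n]$ are directed from the larger endpoint (the \emph{tail}, or \emph{child}) to the smaller one (the \emph{head}, or \emph{parent}). If there is a directed path from $v$ to $u$, possibly of length $0$, then $u$ is an \emph{ancestor} of $v$ and $v$ is a \emph{descendant} of $u$. The \emph{deficiency} $\delta(v)$ is $m$ minus the number of parents of $v$, and $v$ is \emph{deficient} if $\delta(v)>0$. In particular, the root is deficient.

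We use three kinds of closure.
\begin{itemize}
\item $\Des_y(\Sigma)$ is the smallest set that contains $\Sigma$ and every vertex $v>y$ with a parent in the set.
\item $\Des(J;X)$ is the smallest set that contains $J$ and every vertex outside $X$ with a parent in the set.
\item $\Anc(x;X)$ is the smallest set that contains $x$ and every vertex outside $X$ with a child in the set.
\end{itemize}

\subsection{Orderings and estimators}
An \emph{ordering} of an $n$-vertex graph $H$ is a bijection $\pi$ from its vertices to $[n]$, and $H^\pi$ is the relabelled graph. The ordering is \emph{admissible} if every vertex but the first has between $1$ and $m$ earlier neighbours. If $H$ is a graph on $[n]$ whose natural ordering is admissible, and $v$ has $k_v$ parents, then
\begin{equation}\label{law}
\P(G_n=H)=\prod_{v=2}^n\frac{\sigma(k_v)}{(v-1)^m},
\end{equation}
where $\sigma(k)\in[1,m^m]$ is the number of surjections $[m]\to[k]$.

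An \emph{estimator of size $K$} receives $G_n$ with its labels permuted uniformly at random, and returns at most $K$ vertices. It may be randomised. Let $K_n(\eps)$ be the least size of an estimator whose output contains the root with probability at least $1-\eps$.

\subsection{Further notation}
Throughout,
\[
L:=\log(1/\eps),\qquad \kappa:=3+\frac1{m-1}.
\]
The letters $c$ and $C$ denote positive constants that depend only on $m$ and may change from line to line. We always assume that $L$ is large enough in terms of $m$.

\section{Main results}
The first theorem holds uniformly in the size of the graph.

\begin{theorem}\label{Tup}
Fix $m\ge2$. There is a constant $C$ such that, for all small enough $\eps$ and all $n$,
\[
K_n(\eps)\le L^\kappa(\log L)^C.
\]
\end{theorem}

The second theorem shows that the exponent cannot be improved.

\begin{theorem}\label{Tlow}
Fix $m\ge2$. There is a constant $C$ such that, for all small enough $\eps$ and all $n\ge L^\kappa$,
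\[
K_n(\eps)\ge L^\kappa(\log L)^{-C}.
\]
\end{theorem}

Hence $\sup_nK_n(\eps)=(\log(1/\eps))^{\kappa+o(1)}$ as $\eps\to0$. For $m=2$ the exponent is $4$.

\begin{remark}
The following heuristic, which is not used in the proofs, explains $\kappa$. An event of probability $\eps$ can create about $L$ deficient vertices, and it can displace about $L$ vertices in time. To make $x$ the root, one reverses paths from $x$ to deficient vertices $j$. This is affordable if there is a time $y$ such that $j$ has at most $L$ descendants before $y$, and $x$ has at most $L$ ancestors after $y$. There are then $L^2$ usable descendants at time $y$, and each of them serves about $L^{m/(m-1)}$ vertices $x$.
\end{remark}

\subsection{Discussion of open problems}
Our bounds differ by a power of $\log L$, and we have not tried to optimise it. The estimator in Theorem~\ref{Tup} searches through all orderings; we do not know whether its performance can be matched in polynomial time. It would also be interesting to treat preferential attachment, where many more edges may be merged.

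\subsection{Article outline}
Section~\ref{Spre} contains growth estimates for descendants and ancestors. In Section~\ref{Styp} we prove the lemma on dense sets and list the properties of a typical history. Section~\ref{Scomp} compares two such histories of the same graph. Theorem~\ref{Tup} is proved in Section~\ref{Sup} and Theorem~\ref{Tlow} in Section~\ref{Slow}.

\section{Preliminary: birth chains and explorations}\label{Spre}
In this section $N\ge3$ is an integer and $\ell:=\log N$. We begin with a standard martingale estimate.

\begin{lemma}\label{Lbirth}
Let $(D_i)_{i\ge0}$ be an adapted sequence of positive integers with $D_0$ constant and increments in $\{0,1\}$. Let $p_i$ be the conditional probability that $D_i>D_{i-1}$, and let $A_r:=\sum_{i\le r}p_i/D_{i-1}$. Then, for every integer $k\ge1$ and every $u\ge1$,
\begin{align}
\P\bigl(D_r\ge u(D_0+k)e^{A_r}\text{ for some }r\bigr)&\le u^{-k},\label{bup}\\
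\P\bigl(D_r\le u^{-1}(D_0-k)e^{A_r}\text{ for some }r\bigr)&\le u^{-k}\qquad\text{if }k<D_0.\label{blow}
\end{align}
\end{lemma}

\begin{proof}
Let $f(D):=D(D+1)\cdots(D+k-1)$ and $g(D):=1/((D-1)\cdots(D-k))$. Increasing $D$ by one multiplies $f$ by $1+k/D$ and $g$ by $1-k/D$. Hence $f(D_r)e^{-kA_r}$ and $g(D_r)e^{kA_r}$ are nonnegative supermartingales. On the events in \eqref{bup} and \eqref{blow} they reach $u^k$ times their initial values, so the maximal inequality applies.
\end{proof}

\begin{lemma}\label{Lgrow}
Let $h\ge1$ be an integer. With probability at least $1-2e^{-2h\ell}$, the following hold for all $\Sigma\subseteq[N^3]$ with $|\Sigma|\le h$ and all $1\le y\le z\le N^3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\Des_y(\Sigma)\cap[z]|\le Ch\ell(z/y)^m$.
\item If $\Sigma\subseteq[z]$, then $\Sigma$ has at most $Ch\ell(z/y)^{m-1}$ ancestors in $(y,z]$, and at most $C(h\ell z^{m-1})^{1/m}$ ancestors in all.
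\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\Sigma,y,z$. For (i), scan $v=y+1,\dots,z$, and let $D$ be $h$ plus the number of descendants outside $\Sigma$ found so far. The birth probability at $v$ is at most $mD/(v-1)$, so $A\le m\log(z/y)+m$.

For (ii), scan $v=z,\dots,y+1$, and let $D$ be $2h$ plus the number of ancestors outside $\Sigma$ found so far. Each such ancestor uses up at least one choice and adds $m$. Hence at most $mh+(m-1)(D-2h)\le(m-1)D$ choices of known ancestors have not yet landed when we reach $v$. They are uniform on $[v]$, so $A\le(m-1)\log(z/y)$.

In both cases apply \eqref{bup} with $u=e$ and $k=\lceil12h\ell\rceil$, and sum over the at most $e^{10h\ell}$ triples $(\Sigma,y,z)$. The last assertion follows by taking $y=\min(z,\lceil(h\ell z^{m-1})^{1/m}\rceil)$.
\end{proof}

We next bound the number of ancestors from below. Let $x\notin\Gamma$. The \emph{$k$-exploration from $x$ avoiding $\Gamma$} starts with $x$ as the only reached vertex. It repeatedly takes a reached vertex that it has not yet expanded, and reveals its choices one by one. A choice is \emph{lost} if it lands in $\Gamma$ or at a reached vertex; otherwise its endpoint becomes reached. The exploration \emph{succeeds}, and stops, when $k$ vertices have been reached. It reveals at most $mk$ choices, none of them made by a vertex of $\Gamma$. The comparison with a Yule process in the next proof is in the spirit of Janson \cite{J}.

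\begin{lemma}\label{Lexp}
If $x\le N$, $|\Gamma|\le g$ and $k\le g$, then the $k$-exploration from $x$ avoiding $\Gamma$ fails with probability at most $Cg\ell k^{1/(m-1)}/x$.
\end{lemma}

\begin{proof}
Give the edges of the infinite $m$-ary tree independent uniform variables $U\in(0,1)$. The root has position $x$, and a child of a node at position $s$ has position $Us$. We use the tree to generate the exploration. To reveal a choice of $v$, list $[v-1]$ with the at most $2g$ blocked vertices first and the others in increasing order, and take entry number $\lceil U(v-1)\rceil$. If $U(v-1)>2g$, the choice is not lost and its value is at least $Uv-3g$. By induction, if the exploration fails, then each node of depth $j$ and position $s>3gj$ corresponds to its own reached vertex, with label at least $s-3gj$.

The expected number of nodes of depth $j$ and position at least $1$ is at most $m^jx^{2m}(2m+1)^{-j}\le N^{2m}2^{-j}$. So, except with probability $1/N$, all nodes of position at least $1$ have depth at most $C\ell$. Failure then implies that fewer than $k$ nodes have position above $h:=3Cg\ell$.

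In the time variable $\log(x/s)$, the $k$th node is born at a time $T$ that is a sum of independent exponential variables with rates $1+(m-1)i$, $1\le i<k$. Thus
\[
\E e^T=\prod_{i<k}\Bigl(1+\frac1{(m-1)i}\Bigr)\le(ek)^{1/(m-1)},
\]
and $\P(T\ge\log(x/h))\le(ek)^{1/(m-1)}h/x$. The error $1/N$ is absorbed in the bound.
\end{proof}

\section{Dense sets and typical histories}\label{Styp}
The first lemma says that a set with nearly $m$ edges per vertex consists mostly of old vertices. It is our large-scale version of the argument with marks in \cite[Section 6]{BHJL}.

\begin{lemma}\label{Ldense}
For every $\gamma\in(0,1)$ there is an integer $R_0=R_0(m,\gamma)$ such that, for each $z$, the following holds with probability at least $1-e^{-z}$. Every set of $z$ vertices that spans at least $(m-\gamma/8)z$ edges has fewer than $\gamma z$ elements larger than $R_0z$.
\end{lemma}

\begin{proof}
Let $R_0\ge2m$, suppose that $S$ is a counterexample, and put $\tau:=\gamma z/8$. The mark $b_v$ of $v\in S$ is its number of parents in $S$. The \emph{surplus} of $S'\subseteq S$ is $\sum_{v\in S'}(b_v-\frac32)$. Since $\sum_{v\in S}(m-b_v)\le\tau$ and $m\ge2$, the surplus of $S'$ is at least $|S'|/2-\tau$.

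Let $S_0:=S\cap[2mz]$, and let $v_1<\dots<v_h$ be an initial segment of $S\setminus S_0$ with maximal surplus. Every final segment of $v_1,\dots,v_h$ has nonnegative surplus. The omitted part of $S\setminus S_0$ has nonpositive surplus, so it has at most $2\tau$ elements. Hence at least $6\tau$ of the $v_i$ exceed $R_0z$, and every final segment containing all of these has surplus at least $2\tau$.

Put $x_i:=mz/(v_i-1)\le\frac12$. For fixed $S_0$, vertices $v_i$ and marks, the probability that each $v_i$ has at least $b_{v_i}$ parents in $S_0\cup\{v_1,\dots,v_h\}$ is at most $\prod_ix_i^{b_{v_i}}$. We shift the marks by writing
\[
\sum_i\bigl(b_{v_i}-\tfrac32\bigr)\log\frac1{x_i}
=\int_0^\infty\sum_{i:\,x_i<e^{-s}}\bigl(b_{v_i}-\tfrac32\bigr)\,ds
\ge2\tau\log\frac{R_0}m.
\]
So the probability is at most $(m/R_0)^{2\tau}\prod_ix_i^{3/2}$. Moreover, $\sum_{v>2mz}(mz/(v-1))^{3/2}\le2mz$. Summing over $S_0$, $h$, the marks and the $v_i$ gives at most
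\[
2^{2mz}\Bigl(\frac m{R_0}\Bigr)^{\gamma z/4}\sum_{h\ge0}\frac{(2m(m+1)z)^h}{h!},
\]
which is at most $e^{-z}$ if $R_0$ is large.
\end{proof}

A \emph{scale} is a power of two $N\ge L$. For a scale $N$ we write
\begin{equation}\label{par}
\ell:=\log N,\qquad t:=\lceil L\ell\rceil,\qquad \Lambda:=2\lceil t\ell^{2m}\rceil,\qquad \Lambda':=\lceil\Lambda\ell^2\rceil,
\end{equation}
and we let $y_0$ be the least power of two that is at least $\Lambda^2\ell^{8m+4}$. A \emph{level} is a power of two $y$ with $y_0\le y\le\min(N,n)$. Since $\ell\ge\log L$, any constant is much smaller than $\ell$.

\begin{lemma}\label{Ltyp}
There are constants $c_1,\gamma>0$ and $R_0$, with $\gamma=2^{-m}c_1$, such that with probability at least $1-Ce^{-2L}$ the graph $G_n$ has the following properties, for every scale $N$ and every level $y$.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $\sum_{v\le N^3}\delta(v)\le t$.
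\item The conclusion of Lemma~\ref{Ldense} holds for all $z\ge2L$.
\item The conclusions of Lemma~\ref{Lgrow} hold for all $h\ge t$.
\item Let $z:=\min(n,z_*)$, where $z_*:=\lfloor(y^m/\Lambda)^{1/(m-1)}\rfloor$. If $J\subseteq[y]$, $|J|\le t$, $|X|\le t$ and $|\Des(J;X)\cap[y]|\ge\Lambda$, then
\[
|\Des(J;X)\cap[z]|\ge c_1\Lambda(z/y)^m.
\]
\item If $x\le N$, $|X|\le t$, and $\Anc(x;X)$ has at least $\Lambda$ elements above $y$, then
\[
|\Anc(x;X)|^m\ge c\,t\ell^2y^{m-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We show that (T1), (T3), (T4) and (T5) fail with probability at most $Ce^{-t}$ for each scale and level. This suffices, as $\sum_N\ell e^{-t}\le e^{-2L}$. Lemma~\ref{Lgrow} gives (T3), and Lemma~\ref{Ldense} gives (T2) once $\gamma$ is fixed.

(T1): Vertices are deficient independently, $v$ with probability at most $C/v$. The expected number in $[N^3]$ is at most $C\ell$, so there are more than $t/m$ with probability at most $(C/L)^{t/m}\le e^{-t}$.

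(T4): We have $y\le z\le N^2$, so we may assume $X\subseteq[N^2]$. Fix $J$ and $X$, and condition on $G_y$. Start with the $\Lambda$ smallest elements of $\Des(J;X)$, and for $v=y+1,\dots,z$ add $v$ if $v\notin X$ and $v$ has a parent in the current set. For $v\notin X$ the birth probability is $1-(1-D_{v-1}/(v-1))^m$. Apply both parts of Lemma~\ref{Lbirth} with $u=e$ and $k=\Lambda/2$. Except with probability $2e^{-\Lambda/2}$, we first get $D_v\le C\Lambda(v/y)^m$ for all $v$. Hence
\[
A_z\ge\sum_{v\in(y,z]\setminus X}\Bigl(\frac m{v-1}-\frac{m^2D_{v-1}}{(v-1)^2}\Bigr)
\ge m\log\frac zy-\frac{mt}y-\frac{C\Lambda z^{m-1}}{y^m}\ge m\log\frac zy-C,
\]
and then $D_z\ge c_1\Lambda(z/y)^m$. There are at most $e^{5t\ell}$ pairs $(J,X)$, and $\Lambda\ge t\ell^4$.

(T5): Fix $x$ and $X\subseteq[N]$. Explore $\Anc(x;X)$, always expanding the largest unexpanded vertex; this lists the set in decreasing order. Stop after $\Lambda$ expansions, or when no unexpanded vertex exceeds $y$. Call a choice \emph{wasted} if it lands in $X$, at a reached vertex, or in $[y/\ell]$. Each choice is wasted with conditional probability at most $2/\ell$. So at least $\Lambda/2$ choices are wasted with probability at most $2^{m\Lambda}(2/\ell)^{\Lambda/2}\le e^{-\Lambda}$. Otherwise, under the hypothesis of (T5), we obtain at least $\Lambda/2$ reached but unexpanded vertices above $y/\ell$.

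From $\Lambda/2$ of these, in turn, run $k$-explorations that avoid $X$ and all other vertices reached so far, where $k:=\lfloor c(y/(\Lambda\ell^2))^{(m-1)/m}\rfloor$. Lemma~\ref{Lexp} applies with $g=3m\Lambda k$. Each exploration thus fails with conditional probability at most $C\Lambda\ell^2k^{m/(m-1)}/y\le\frac12$, if $c$ is small. Except with probability $e^{-\Lambda/32}$, at least $\Lambda/8$ succeed, and then
\[
|\Anc(x;X)|^m\ge(\Lambda k/8)^m\ge c\Lambda\ell^{-2(m-1)}y^{m-1}\ge c\,t\ell^2y^{m-1}.
\]
Finally, sum over the at most $e^{5t\ell}$ pairs $(x,X)$.
\end{proof}

A graph on $[n]$ is \emph{typical} if its natural ordering is admissible and it satisfies (T1)--(T5).

\section{Comparison of two histories}\label{Scomp}
In this section $H$ is a typical graph on $[n]$, and $\pi$ is an ordering such that $H^\pi$ is also typical. Words such as parent and deficient refer to $H$; with the prefix $\pi$ they refer to $H^\pi$. An edge is \emph{reversed} if its tail precedes its head in $\pi$. No vertex has more than $m$ parents in either ordering. Hence:
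\begin{enumerate}[label=\textup{(R\arabic*)}]
\item the head of a reversed edge is deficient, or is the tail of a reversed edge;
\item the tail of a reversed edge is $\pi$-deficient, or is the head of a reversed edge;
\item no vertex is the head of more than $m$ reversed edges.
\end{enumerate}

Fix a scale $N$ and a level $y$. Let $F:=\{v:\pi(v)\le y\}$ and $U:=[n]\setminus F$. An edge with tail in $F$ and head in $U$ is \emph{crossing}; such an edge is reversed. By (T1) for $H^\pi$, the set $F$ spans at least $my-t$ edges. At most $my$ edges have their tail in $F$, so there are at most $t$ crossing edges.

Let $X$ and $X'$ be the sets of tails and heads of the crossing edges, and let $J$ be the set of deficient vertices in $U\cap[y]$. Then $\Des(J;X)\subseteq U$, and $\Anc(x;X')\subseteq F$ for $x\in F$.

\begin{lemma}\label{Lcomp}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Des(J;X)$ has fewer than $\Lambda$ elements in $[y]$.
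\item If $x\in F$ and $x\le N$, then $\Anc(x;X')$ has fewer than $\Lambda$ elements above $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Suppose not. Take $z$ as in (T4), let $z':=\min(n,R_0z)$, and let $Z$ be the set of $w\in\Des(J;X)\cap[z]$ with $\pi(w)\le z'$. We claim that
\begin{equation}\label{Zlow}
|Z|\ge\tfrac12c_1\Lambda(z/y)^m.
\end{equation}
If $z=n$, this is immediate from (T4). Otherwise $z=z_*$, and $\gamma z\le\frac12c_1\Lambda(z/y)^m$. The set $[z]$ spans at least $mz-t$ edges. By (T2) for $H^\pi$, fewer than $\gamma z$ of its elements have $\pi(w)>R_0z$, and \eqref{Zlow} follows.

Let $\Sigma\subseteq U$ consist of $J$, $X'$, and the $\pi$-deficient $v\in U$ with $\pi(v)\le z'$. Then $|\Sigma|\le3t$. Starting from $w\in Z$, move to a parent in $\Des(J;X)$ along unreversed edges, until we are in $J$ or at the tail of a reversed edge. In the latter case, (R2) shows that the current vertex is in $\Sigma$, or has a child in $U$ joined to it by a reversed edge. Move to that child and repeat. Every step leads to a $\pi$-parent in $U$, so $w$ is a $\pi$-descendant of $\Sigma$. All of $\Sigma$ has $\pi$-label above $y$. Therefore (T3) for $H^\pi$ gives $|Z|\le Ct\ell(z/y)^m$, contradicting \eqref{Zlow}.

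(ii): Let $\Sigma\subseteq F$ consist of $x$, $X$, and the deficient vertices of $F\cap[N]$. Then $|\Sigma|\le3t$. Starting from $w\in\Anc(x;X')$, move to a child in this set along unreversed edges, until we are at $x$ or at the head of a reversed edge. In the latter case, (R1) shows that the current vertex is in $\Sigma$, or has a parent in $F$ joined to it by a reversed edge. Move to that parent and repeat. Every step leads to a $\pi$-child in $F\cap[N]$, so $w$ is a $\pi$-ancestor of $\Sigma$. Hence (T3) for $H^\pi$ gives $|\Anc(x;X')|^m\le Ct\ell y^{m-1}$. The assertion now follows from (T5) for $H$.
\end{proof}

\section{Proof of the upper bound}\label{Sup}
We construct a small set, depending only on $H$, that contains the heads of the reversed edges for every $\pi$ as in Section~\ref{Scomp}.

\subsection{Clusters}
Fix a scale $N$. We write $H_y$ for the restriction of $H$ to $[y]$.

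\begin{definition}
Let $y>y_0$ be a level. A \emph{$y$-cluster} consists of sets $\Phi\subseteq\Delta\subseteq[y]$ with $|\Delta|<\Lambda$, and a set of \emph{red} edges of $H_y$, such that:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item every red edge has its head in $\Phi$, and no vertex is the head of more than $m$ red edges;
\item every vertex of $\Phi$ is deficient or is the tail of a red edge;
\item if an edge of $H_y$ is not red and has its head in $\Delta$, then its tail is in $\Delta$.
\end{enumerate}
Let $\cB_y$ be the union of the sets $\Phi$ over all $y$-clusters, and let $\cB_{y_0}:=[y_0]$.
\end{definition}

Note that $\cB_y$ is determined by $H_y$.

\begin{lemma}\label{Lclus}
For each level $y$, the probability that $G_n$ is typical and $|\cB_y|>y_0$ is at most $e^{-\Lambda}$.
\end{lemma}

\begin{proof}
Assume $y>y_0$. Let $R:=\Lambda^{1/m}\ell^8$ and $M:=\lfloor y/R\rfloor$, and let $I$ be the set of deficient vertices in $[y]$. By (C1) and (C2), $\cB_y\subseteq\Des_M((\cB_y\cap[M])\cup I)$. So if $G_n$ is typical and $|\cB_y\cap[M]|<\Lambda$, then (T3) gives $|\cB_y|\le C\Lambda\ell R^m\le y_0$. It remains to treat the case $|\cB_y\cap[M]|\ge\Lambda$.

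\emph{Step 1: a witness.} Call a set \emph{rooted} if each of its elements is deficient or has a parent in the set. Select at most $\Lambda$ clusters so that the union $V$ of their sets $\Phi\cap[M]$ satisfies $\Lambda\le|V|<2\Lambda$. Assign each $v\in V$ to a selected cluster whose set $\Phi$ contains it. Let $V^+$ consist of $V$ and, for each $v\in V$, the tails in $(M,y]$ of the edges into $v$ that are red in its cluster. Then $V^+$ is rooted, $V^+\cap[M]=V$, and $|V^+|<2(m+1)\Lambda$.

Let $\Theta:=\Des_M(V^+\cup I)$; it contains every selected $\Phi$. Define $T\subseteq(M,y]$ recursively. A vertex $w$ belongs to $T$ if $w\notin V^+\cup I$, and $w$ has exactly one parent in $\Theta$, and this parent lies in $V\cup T$. Assign $w$ to the cluster of that parent.

We show by induction that $w\in\Delta\setminus\Phi$ in this cluster. The edge from $w$ to its parent $p\in\Theta$ is not red: if $p\in V$ this holds because $w\notin V^+$, and if $p\in T$ because $p\notin\Phi$. Hence $w\in\Delta$ by (C3). No other parent of $w$ lies in $\Phi$, so $w$ is not the tail of a red edge, and $w\notin\Phi$ by (C2). It follows that
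\begin{equation}\label{Tsmall}
|V|+|T|<2\Lambda^2.
\end{equation}

\emph{Step 2: one witness is unlikely.} Fix $V^+\subseteq[y]$ with $|V^+|<2(m+1)\Lambda$ such that $V:=V^+\cap[M]$ has at least $\Lambda$ elements, and define $\Theta$ and $T$ as above. Condition on $G_M$ and on the choices of the vertices in $V^+$; these decide whether $V^+$ is rooted. Consider $D_w:=|V|+|T\cap[w]|$ for $M\le w\le y$. A birth occurs at $w\notin V^+$ if one choice lands in $V\cup T$ and the others are distinct and miss $\Theta$. In a typical graph, (T3) gives
\[
|\Theta\cap[w]|\le C\Lambda\ell(w/M)^m\le C\Lambda\ell R^mw/y\le Cw/\ell^3.
\]
The birth probability is then at least $(1-1/\ell)mD_{w-1}/(w-1)$. Since $|V^+|\le M$ and $\log(y/M)\le\ell$, we get $A_y\ge m\log R-C$. Apply \eqref{blow} with $k=\Lambda/2$, noting that $\Lambda R^m=\Lambda^2\ell^{8m}$. The conditional probability that $G_n$ is typical and \eqref{Tsmall} holds is at most $(C\ell^{-8m})^{\Lambda/2}$.

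\emph{Step 3: counting witnesses.} A given set $\{v_1,\dots,v_h\}$ is rooted with probability at most $\prod_i(Ch/v_i)$. Hence the expected number of rooted $h$-subsets of $[y]$ is at most $(Ch\ell)^h/h!\le(C\ell)^h$. The total probability is thus at most
\[
(C\ell)^{2(m+1)\Lambda}(C\ell^{-8m})^{\Lambda/2}\le(C\ell^{2-2m})^\Lambda\le e^{-\Lambda}.\qedhere
\]
\end{proof}

\subsection{Served vertices}
Let $y$ be a level of the scale $N$. A vertex $x\in(y,N]$ is \emph{$y$-served} if it has fewer than $\Lambda'$ ancestors above $y$, and one of these ancestors is deficient or has a parent in $\cB_y$. We say that $x\le N$ is \emph{served at scale $N$} if $x\le y_0$, or if $x$ is $y$-served for some level $y$. This property is determined by $H_x$.

\begin{lemma}\label{Lhead}
Let $H$ and $H^\pi$ be typical. If $x\le N$ is the head of a reversed edge, then $x$ is served at scale $N$.
\end{lemma}

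\begin{proof}
Assume $x>y_0$. Let $y$ be the largest level such that $x$ has at least $\Lambda$ ancestors above $y$, with $y:=y_0$ if there is none. Then $y<x$, and $x$ has fewer than $\Lambda$ ancestors above $2y$. Its ancestors in $(y,2y]$ are ancestors of a set of at most $m\Lambda$ vertices in $[2y]$. By (T3), $x$ has fewer than $\Lambda'$ ancestors above $y$.

If $y=y_0$, the smallest ancestor above $y$ has a parent in $[y_0]=\cB_{y_0}$, and we are done. Let therefore $y>y_0$, and use the notation of Section~\ref{Scomp}. Let $\Phi$ be the set of heads of reversed edges in $U\cap[y]$, let $\Delta:=\Des(J;X)\cap[y]$, and colour red the reversed edges of $H_y$ with head in $\Phi$. A reversed edge with tail in $U$ has its head in $U$. So (R1) gives (C2), and by induction $\Phi\subseteq\Delta$. Property (C1) follows from (R3). An edge of $H_y$ that is not red and has its head in $\Delta$ is unreversed, so its tail lies in $U$, and hence in $\Delta$. Finally $|\Delta|<\Lambda$ by Lemma~\ref{Lcomp}(i). We have thus found a $y$-cluster, and $\Phi\subseteq\cB_y$.

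There is an ancestor $q>y$ of $x$ that lies in $U$ and is the head of a reversed edge. If $x\in U$, take $q=x$. If $x\in F$, then by Lemma~\ref{Lcomp}(ii) some path from $x$ to an ancestor above $y$ uses a crossing edge, and we take its head. Using (R1), follow reversed edges downwards from $q$. We stay in $U$, and we reach either a deficient vertex above $y$ or a vertex of $\Phi$. Hence $x$ is $y$-served.
\end{proof}

\begin{lemma}\label{Lcount}
Let $y$ be a level, and condition on $G_y$ with $|\cB_y|\le y_0$. With probability at least $1-e^{-t}$, there are at most $L^\kappa\ell^C$ vertices that are $y$-served.
\end{lemma}

\begin{proof}
Let $Z$ be the number of $y$-served vertices. To bound $\E Z^t$, we examine vertices $x_1,\dots,x_t\in(y,N]$ in turn. At any moment, let $W$ consist of $\cB_y$, the starting vertices of the explorations so far, and the values of all revealed choices. If $x_i\in W$ when its turn comes, we skip it. Otherwise we run the $\Lambda'$-exploration from $x_i$ avoiding $[y]\cup W$. Throughout, $|W|\le y_0+t(m\Lambda'+1)\le2y_0$.

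Call a choice a \emph{hit} if it lands in the current set $W$. If $x_i$ is $y$-served and is not skipped, then its exploration fails and has a hit. Indeed, a failed exploration without hits finds all ancestors above $y$, and shows that none of them is deficient or has a parent in $\cB_y$.

Every hit is a lost choice. Given that a choice is lost, it is uniform on a set containing $[y]$, and its value does not affect which vertices are reached from $x_i$. Hence, given failure, the probability of a hit is at most $2m\Lambda'y_0/y$. Apply Lemma~\ref{Lexp} with $g=3y$. Whatever the earlier explorations revealed, the sum over $x_i$ of the conditional probability that $x_i$ is skipped, or fails with a hit, is at most
\[
B:=2y_0+\sum_{x\le N}\frac{Cy\ell(\Lambda')^{1/(m-1)}}x\cdot\frac{2m\Lambda'y_0}y\le C\ell^2(\Lambda')^{m/(m-1)}y_0.
\]
Thus $\E Z^t\le B^t$ and $\P(Z\ge eB)\le e^{-t}$. By \eqref{par}, $eB\le L^\kappa\ell^C$.
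\end{proof}

\subsection{Proof of Theorem~\ref{Tup}}
For a graph $H$ on $[n]$, let $\cS$ be the set of $x$ that are served at the least scale $N\ge x$. Call $x$ a \emph{candidate} if all its parents lie in $\cS$; vertex $1$ is a candidate.

Sum the bounds of Lemmas~\ref{Ltyp}, \ref{Lclus} and~\ref{Lcount} over all scales and levels. With probability at least $1-Ce^{-2L}$, the graph $G_n$ is typical and
\begin{equation}\label{sx}
|\cS\cap[x-1]|\le s(x):=L^\kappa(\log(x+L))^C\qquad\text{for all }x\le n.
\end{equation}
The set $\cS\cap[x-1]$ is determined by $G_{x-1}$. If it satisfies the bound in \eqref{sx}, then $x\ge2$ is a candidate with conditional probability at most $\min(1,(s(x)/(x-1))^2)$. The sum of these bounds over all $x\ge2$ is at most some $\mu=L^\kappa(\log L)^C$. By the Chernoff bound for adapted indicators, the probability that \eqref{sx} holds and there are more than $K:=1+e^2\mu$ candidates is at most $e^{-\mu}$.

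Let $\mathcal T$ be the class of typical graphs with at most $K$ candidates. We have shown that $\P(G_n\notin\mathcal T)\le Ce^{-2L}\le\eps$. Given the observed graph $G$, our estimator returns
\[
\{x:\ G^\pi\in\mathcal T\text{ for some ordering $\pi$ with }\pi(x)=1\}.
\]
This set contains the root whenever $G_n\in\mathcal T$.

To bound its size, assume that it is nonempty, and relabel $G$ so that it becomes some $H\in\mathcal T$. If $H^\pi\in\mathcal T$ and $\pi(x)=1$, then all edges with tail $x$ are reversed. By Lemma~\ref{Lhead}, all parents of $x$ lie in $\cS$. So $x$ is one of the at most $K$ candidates of $H$. \qed

\section{Proof of the lower bound}\label{Slow}
We now choose the parameters afresh. Let
\[
\Lambda:=\lfloor L/(\log L)^{8m+6}\rfloor,\qquad N:=\lfloor\Lambda^\kappa\rfloor\le n,\qquad \ell:=\log N,\qquad s:=\lceil\Lambda\ell^{8m+3}\rceil.
\]
Limits are taken as $L\to\infty$, uniformly in $n\ge N$.

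\subsection{Forcing deficient vertices}
Independently of $G_n$ and of each other, \emph{pin} the vertices $v\le N$ with probabilities $p_v:=\min(1,\Lambda/v)$. Let $\widetilde G$ be obtained from $G_n$ by forcing all choices of each pinned vertex to equal its first choice. Then $\widetilde G\subseteq G_n$. If $d(H)$ is the number of vertices in $[N]$ with exactly one parent, then a comparison with \eqref{law}, vertex by vertex, gives
\begin{equation}\label{tilt}
\P(\widetilde G=H)\le N^{m\,d(H)}\,\P(G_n=H).
\end{equation}
Also, $\E d(\widetilde G)\le C\Lambda\ell$.

Call $x$ \emph{good} in $H$ if there are an admissible ordering $\pi$ with $\pi(x)=1$ and a set $Y\subseteq[N]$ with $|Y|\le s$ such that:
\begin{itemize}
\item $\pi$ fixes all $v>N$ and is increasing on $[N]\setminus Y$;
\item every vertex outside $Y$ has the same number of parents in $H$ and in $H^\pi$.
\end{itemize}

\begin{lemma}\label{Lgood}
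Uniformly in $x\in[N]$, the vertex $x$ is good in $\widetilde G$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lgrow}, we may assume that its conclusions hold for $G_n$ with $h=1$.

\emph{Step 1: a path to the root.} Let $P$ be the path from $x$ to $1$ that follows first choices. Its expected length is at most $\ell+1$, so $|P|\le\ell^2$ with probability $1-o(1)$. Let $b_1,\dots,b_r$, with $r\le m\ell^2$, be the other choices of the unpinned vertices of $P$. These vertices exceed $\Lambda$. So, with probability $1-O(1/\ell)$, the $b_i$ are distinct, lie outside $P$, and are at least $\Lambda/\ell^3$. Condition on the choices and pins of the vertices of $P$, and assume that all this holds. The other choices and pins keep their distribution.

\emph{Step 2: pinned ancestors.} Let $j_i$ be the largest pinned ancestor of $b_i$ in $G_n-P$. Put
\[
M_1(b):=(\Lambda b^{m-1})^{1/m},\qquad M(b):=M_1(b)\ell^{-8}.
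\]
We claim that, with probability $1-o(1)$, every $j_i$ exists and $j_i\ge M(b_i)$.

If $b:=b_i\le\Lambda$, then $j_i=b\ge M(b)$. Otherwise $\Lambda<M_1<b$ and $(b/M_1)^{m-1}=M_1/\Lambda$. Apply Lemma~\ref{Lexp} with $\Gamma=[M]\cup P$, $g=2M$ and $k=\lceil\ell^{4(m-1)}M_1/\Lambda\rceil$. Except with probability $C\ell^{-3}$, the vertex $b$ has at least $k$ ancestors above $M$ in $G_n-P$. By Lemma~\ref{Lgrow}, at most $C\ell M_1/\Lambda\le k/2$ of them exceed $M_1$. Each of the others is pinned with probability at least $\Lambda/M_1$, so none is pinned with probability at most $e^{-\ell^4/2}$. Summing over $i$ proves the claim.

\emph{Step 3: uniqueness.} Count directed paths together with the choices that they use. For $v>u$, the expected number of paths from $v$ to $u$ in $G_n-P$ is at most
\[
g(v,u):=\frac m{v-1}\prod_{u<w<v}\Bigl(1+\frac m{w-1}\Bigr)\le C\rho(v,u),\qquad \rho(v,u):=\frac{v^{m-1}}{u^m}.
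\]
Put $g(v,v):=1$. Note that $\rho(b,j)\le\ell^{8m}/\Lambda$ for $j\ge M(b)$, and that $\sum_jp_j\le2\Lambda\ell$.

If there are two paths from $b$ to $j$, they split at some $w$ and first meet again at some $u$. This has probability at most
\[
\sum_{j\le u<w\le b}g(b,w)\,g(w,u)^2g(u,j)\le C\rho(b,j)^2.
\]
Next, let $b>b'$ have a common ancestor $j\ge M(b)$. One possibility is that $b'\ge M(b)$ is an ancestor of $b$, which has probability at most $C\ell^{8m}/\Lambda$. Otherwise paths from $b$ and $b'$ to $j$ first meet at some $u<b'$, which has probability at most
\[
\sum_{j\le u<b'}g(b,u)\,g(b',u)\,g(u,j)\le C\rho(b,j)\rho(b',j).
\]
Multiply the two displayed bounds by $p_j$, and sum over the relevant $j$ and over the $b_i$. The total is at most $\ell^C/\Lambda=o(1)$. So we may assume that the $j_i$ are distinct, and that $G_n-P$ has a unique path $Q_i$ from $b_i$ to $j_i$.

By the maximality of $j_i$, the only pinned vertex of $Q_i$ is $j_i$, and hence $Q_i\subseteq\widetilde G$. If there is a directed path in $G_n-P$, possibly of length $0$, from a vertex of $Q_i$ to a vertex of $Q_{i'}$ with $i'\ne i$, then $j_{i'}$ is a pinned ancestor of $b_i$, and so
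\begin{equation}\label{order}
j_{i'}<j_i.
\end{equation}
In particular, the paths $Q_i$ are disjoint.

\emph{Step 4: the new history.} In $\widetilde G$, reverse $P$, all $Q_i$, and the edges from $P$ to the $b_i$. Now $x$ has no parent, and every other vertex of $P$ has exactly one. Each $j_i$ has two parents instead of one. All other vertices keep their number of parents. All edges between $P$ and its complement point to $P$. There is no directed cycle outside $P$: by uniqueness, unreversed edges cannot lead from $Q_i$ back to $Q_i$, and by \eqref{order} they cannot lead cyclically through several $Q_i$.

Let $y_i:=\lfloor j_i\Lambda^{1/m}\rfloor$. Let $Y\subseteq[N]$ consist of $P$ and, for each $i$, the descendants of $j_i$ in $[\min(y_i,N)]$ and the ancestors of $b_i$ above $y_i$, all taken in $G_n$. Then $Y$ contains every $Q_i$. Since $b_i\le\Lambda^\kappa$ and $j_i\ge M(b_i)$,
\[
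b_i/y_i\le2\ell^8(b_i/\Lambda^2)^{1/m}\le2\ell^8\Lambda^{1/(m-1)}.
\]
Lemma~\ref{Lgrow} thus gives $|Y|\le\ell^2+Cr\Lambda\ell^{8m}\le s$.

Suppose that the new orientation has a directed path from $w$ to $u$, where $u,w\in[N]\setminus Y$ are distinct. This path avoids $P$, and we claim that $u<w$. This is clear if it meets no $Q_i$. Otherwise let $Q_i$ be the first and $Q_{i'}$ the last that it meets. In $G_n$, the vertex $w$ is a descendant of $j_i$, and $u$ is an ancestor of $b_{i'}$. By \eqref{order} and the definition of $Y$, we have $u\le y_{i'}\le y_i<w$.

Consequently the new orientation stays acyclic if we add the natural order on $[N]\setminus Y$. Take a linear extension on $[N]$ that begins with $P$, and fix all $v>N$. This ordering shows that $x$ is good.
\end{proof}

\subsection{Proof of Theorem~\ref{Tlow}}
Let $\mathcal H$ be the class of graphs $H$ on $[n]$ that have $d(H)\le\Lambda\ell^2$ and at least $N/2$ good vertices. Lemma~\ref{Lgood} and Markov's inequality give $\P(\widetilde G\in\mathcal H)\ge\frac12$. By \eqref{tilt},
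\begin{equation}\label{PH}
\P(G_n\in\mathcal H)\ge\tfrac12N^{-m\Lambda\ell^2}.
\end{equation}

Consider an estimator of size $K\le N/4$. Let $q(H,x)$ be the probability that it returns $x$ when it is given a random relabelling of $H$. Then $\sum_xq(H,x)\le K$, and $q(H^\pi,\pi(x))=q(H,x)$ for every $\pi$. Hence, for $H\in\mathcal H$,
\[
\sum_{x\text{ good}}\bigl(1-q(H,x)\bigr)\ge N/4\ge1.
\]
For each good $x$, fix an ordering $\pi$ as in the definition, and put $H':=H^\pi$. By \eqref{law}, $\P(G_n=H')\ge m^{-ms}\,\P(G_n=H)$. There are at most $N^{2s}$ possible permutations $\pi$, and $H'$ and $\pi$ together determine $(H,x)$. So, by \eqref{PH}, the error probability is
\[
\sum_{H'}\P(G_n=H')\bigl(1-q(H',1)\bigr)\ge N^{-2s}m^{-ms}\,\P(G_n\in\mathcal H)\ge\exp\bigl(-\Lambda\ell^{8m+5}\bigr).
\]
Since $\ell\le\kappa\log L$, the right-hand side exceeds $e^{-L}=\eps$. Therefore $K_n(\eps)>N/4\ge L^\kappa(\log L)^{-C}$. \qed

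\end{document}
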